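\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rht}{\mathrm{rht}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sg}{\operatorname{sg}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\begin{document}

\title{Relative Chern characters by acyclic models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A nilpotent ideal $I$ in a unital $\Q$-algebra $A$ gives rise to two
homomorphisms from relative $K$-theory to relative negative cyclic homology,
\begin{equation}\label{intro:two}
ch_*,\ ch'_*:K_*(A,I)\to HN_*(A,I).
\end{equation}
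The first is the relative Chern character. The second, the rational homotopy
theory character, passes through Lie algebra homology. Both occur in
Goodwillie's paper \cite{goo}, where they are shown to be isomorphisms, and to
be equal if $I^2=0$. Their equality in general was stated in
\cite[11.4.11]{lod} and proved by Corti\~nas and Weibel
\cite[Theorem 6.5.1]{cw}, in the following strong form:
\begin{equation}\label{intro:agree}
\text{the chain maps defining $ch_*$ and $ch'_*$ are naturally chain homotopic.}
\end{equation}
This result is used in \cite{chw} to prove that the absolute Chern character
respects the eigenspaces of the Adams operations. The purpose of this note is
to give a short proof of \eqref{intro:agree}; see Theorem \ref{thm:main}.

The proof in \cite{cw}, the only earlier one known to us, connects the two
chain maps through a series of intermediate ones. It makes the bar complex of
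a cocommutative Hopf algebra into a cyclic module, and extends Goodwillie's
lift to negative cyclic homology to such Hopf algebras and their completions.
It then computes this lift for enveloping algebras, and transfers the answer
to nilpotent groups by Mal'cev theory.

We replace all of these steps by a uniqueness argument. Both chain maps come
from maps $\Q[\rB(1+J)]\to HN(\Q\oplus J)$ which are natural in a nilpotent
\emph{associative} algebra $J$. In each degree, such a map is given by a power
series over a free associative algebra. Free algebras have no Hochschild
homology above degree~$1$, so the only obstruction to a natural homotopy lies
in degree~$1$. It vanishes because
\[
d\log(1+x)=\frac{dx}{1+x}.
\]
No formula for either map is needed in higher degrees.

The tools are classical. The induction is the method of acyclic models of
Eilenberg and Mac\,Lane \cite{em}. Its closest precedent in this subject is
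Goodwillie's theorem \cite[II.3.2]{goo} that his lift, which is natural in a
group, is unique up to natural homotopy. Completed free algebras are a standard
device in cyclic homology, notably in the work of Cuntz and Quillen \cite{cq}.
The last step, in which natural homotopies are glued over the Volodin space,
is taken from \cite{cw}.

In section \ref{sec:free} we prove two lemmas about free algebras. In section
\ref{sec:nil} we use them to construct the homotopy for a nilpotent algebra.
In section \ref{sec:ch} we recall how the characters \eqref{intro:two} are
defined, and deduce \eqref{intro:agree}.

\subsection*{Notation}
Algebras and tensor products are over $\Q$. For a mixed complex $(M,b,B)$, the
negative cyclic complex $HN(M)$ has
\[
HN(M)_p=\prod_{i\ge0}M_{p+2i},\qquad D=b+B .
\]
We write its elements as $z=(z_p,z_{p+2},\dots)$, and put $\pi z=z_p$. For a
unital algebra $R$ we always use the \emph{normalized} mixed complex
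$C_q(R)=R\otimes(R/\Q)^{\otimes q}$, and we abbreviate $HN(C(R))$ to $HN(R)$.
The kernel of $HN(A)\to HN(A/I)$ is $HN(A,I)$.

A \emph{nilpotent algebra} is a non-unital associative algebra $J$ with $J^N=0$
for some $N$. Its unitalization is $J^+=\Q\oplus J$, and $1+J$ is a subgroup of
the units of $J^+$.

For a simplicial set $Y$, we write $\Q[Y]$ for the free simplicial vector space
on $Y$, and also for its chain complex, with boundary $\partial$. Thus
$\Q[\rB G]$ is the bar complex of a group $G$, with basis $[g_1|\cdots|g_p]$ in
degree $p$. If $Y$ has a single vertex then $\partial=0$ in degree~$1$. A chain
map defined on $\Q[Y]$ then remains a chain map when its component of
degree~$0$ is replaced by zero.

\section{The negative cyclic complex of a free algebra}\label{sec:free}

Fix $r\ge1$, and let $T=\Q\langle x_1,\dots,x_r\rangle$. A basis of $C_q(T)$ is
formed by the tensors $m_0\otimes\dots\otimes m_q$ of words in the $x_i$, with
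$m_1,\dots,m_q$ nonempty. The \emph{weight} of such a tensor is its total
number of letters. Since $b$ and $B$ preserve weight, $C(T)$ is the direct sum
of mixed complexes $C(T)^{(w)}$, $w\ge0$. Put
\[
\hat C(T)=\prod_{w\ge0}C(T)^{(w)} .
\]
An element of $\hat C_q(T)$ is an arbitrary formal linear combination of the
basis tensors.

\subsection{Natural operations}
Let $J$ be a nilpotent algebra and let $a=(a_1,\dots,a_r)\in J^{\times r}$. The
substitution $x_i\mapsto a_i$ kills all but finitely many basis tensors in each
degree. Hence it defines a map of mixed complexes $\hat C(T)\to C(J^+)$, and a
chain map $HN(\hat C(T))\to HN(J^+)$. We write both as $z\mapsto z(a)$.

\begin{lem}\label{lem:series}
Let $\phi_J:J^{\times r}\to HN(J^+)_p$ be maps of sets, natural in the
nilpotent algebra $J$. There is a unique $z\in HN(\hat C(T))_p$ such that
$\phi_J(a)=z(a)$ for all $J$ and $a$.
\end{lem}

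\begin{proof}
Working with one coordinate at a time, we may suppose that $\phi_J$ takes
values in $C_q(J^+)$. Let $\fm\subset T$ be the ideal generated by the $x_i$,
and put $F_N=\fm/\fm^N$. A basis of $C_q(F_N^+)$ is formed by those basis
tensors whose words all have length $<N$. Therefore
$\hat C_q(T)=\varprojlim_N C_q(F_N^+)$. By naturality, the elements
$\phi_{F_N}(x_1,\dots,x_r)$ define an element $z$ of this limit, and $z$ is the
only possible solution. If $J^N=0$, then $x_i\mapsto a_i$ is a homomorphism
$F_N\to J$, and naturality gives $\phi_J(a)=z(a)$.
\end{proof}

\subsection{Acyclicity}
Let $V$ be the span of the $x_i$. The bimodule $T$ has the free resolution
$0\to T\otimes V\otimes T\to T\otimes T\to T\to0$, whence the standard fact that
$HH_q(T)=0$ for $q\ge2$ (see \cite[3.1.4]{lod} or \cite[9.1.6]{wei}). This
vanishing passes to the summands $C(T)^{(w)}$, and then to their product:
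\begin{equation}\label{eq:vanish}
H_q(\hat C(T),b)=0\qquad(q\ge2).
\end{equation}

\begin{lem}\label{lem:acyclic}
Let $z\in HN(\hat C(T))_p$ be a cycle. If $p\ge2$, or if $p=1$ and $\pi z$ is
in the image of $b$, then $z$ is a boundary.
\end{lem}

\begin{proof}
Putting $y_{p-1}=0$, we must solve the equations
\[
b\,y_{q+1}=z_q-B\,y_{q-1}\qquad(q=p,\,p+2,\,p+4,\dots).
\]
The first is solvable by \eqref{eq:vanish} if $p\ge2$, and by hypothesis if
$p=1$. Let $q\ge p+2$, and suppose that the preceding equations have been
solved. Since $bz_q=-Bz_{q-2}$, we have
\[
b(z_q-By_{q-1})=-B(z_{q-2}-by_{q-1})=-BBy_{q-3}=0 .
\]
So $y_{q+1}$ exists by \eqref{eq:vanish}.
\end{proof}

\section{The case of a nilpotent algebra}\label{sec:nil}

\begin{prop}\label{prop:unique}
Let $u,v:\Q[\rB(1+J)]\to HN(J^+)$ be chain maps, natural in the nilpotent
algebra $J$ and zero in degree $0$. Suppose that for all $g\in1+J$
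\begin{equation}\label{eq:degree1}
\pi u[g]=g^{-1}\otimes g\qquad\text{and}\qquad \pi v[g]=1\otimes\log g .
\end{equation}
Then $u-v=Ds+s\partial$ for a chain homotopy $s$ which is natural in $J$ and
zero in degree~$0$.
\end{prop}

\begin{proof}
Put $f=u-v$, and let $s$ be zero in degrees $\le0$. Let $p\ge1$, and assume
that in degrees $<p$ we have defined a natural $s$ satisfying
$f=Ds+s\partial$. By Lemma \ref{lem:series} with $r=p$, there is an element
$z\in HN(\hat C(T))_p$ such that
\[
z(a)=(f-s\partial)[1+a_1|\cdots|1+a_p]
\]
for all $J$ and all $a\in J^{\times p}$. In degree $p$ we have
\[
D(f-s\partial)=(f-Ds)\partial=s\partial\partial=0,
\]
so $Dz=0$ by the uniqueness in Lemma \ref{lem:series}.

We claim that $z=Dy$ for some $y$. For $p\ge2$ this is Lemma
\ref{lem:acyclic}. For $p=1$ we have $T=\Q[x]$. Since our chains are
normalized, \eqref{eq:degree1} gives
\[
\pi z=(1+x)^{-1}\otimes x-1\otimes\log(1+x)
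=\sum_{k\ge1}\frac{(-1)^k}{k+1}
\Bigl((k+1)\,x^k\otimes x-1\otimes x^{k+1}\Bigr).
\]
The term of weight $k+1$ is in the image of $b$, by the telescoping sum
\begin{align*}
b\sum_{j=1}^k x^{k-j}\otimes x^j\otimes x
&=\sum_{j=1}^k\bigl(x^k\otimes x-x^{k-j}\otimes x^{j+1}
   +x^{k-j+1}\otimes x^j\bigr)\\
&=(k+1)\,x^k\otimes x-1\otimes x^{k+1}.
\end{align*}
Thus $\pi z$ is in the image of $b$, and Lemma \ref{lem:acyclic} proves the
claim in this case too.

Now define $s[1+a_1|\cdots|1+a_p]=y(a)$, and extend linearly. This is natural
in $J$, and $Ds=f-s\partial$ in degree $p$ because $Dy=z$.
\end{proof}

\section{The two characters of a nilpotent ideal}\label{sec:ch}

It remains to recall the definitions of the two characters, following
\cite[11.3--11.4]{lod} and \cite[\S6]{cw}, and to observe that Proposition
\ref{prop:unique} applies to them. Throughout, $I$ is a nilpotent ideal in a
unital $\Q$-algebra $A$.

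\subsection{The Volodin space and the trace}
For a partial order $\sigma$ on $\{1,\dots,n\}$, put
\[
\cT=\cT_n^\sigma(A,I)=\{a\in M_n(A): a_{ij}\in I\text{ unless }i<_\sigma j\}.
\]
This algebra is nilpotent, because a product of $n$ of its elements lies in
$M_n(I)$. The \emph{relative Volodin space} is
\[
X(A,I)=\bigcup_{n,\sigma}\rB\bigl(1+\cT_n^\sigma(A,I)\bigr)\subset\rB\GL(A).
\]
The homomorphism $\cT^+\to M_n(A)$, followed by the generalized trace, gives a
map of mixed complexes $\tr:C(\cT^+)\to C(A)$:
\begin{equation}\label{eq:trace}
\tr(a^0\otimes\dots\otimes a^q)=\sum_{i_0,\dots,i_q}
a^0_{i_0i_1}\otimes a^1_{i_1i_2}\otimes\dots\otimes a^q_{i_qi_0}.
\end{equation}

\begin{lem}\label{lem:glue}
Let $\phi_J:\Q[\rB(1+J)]_r\to HN(J^+)_p$ be linear maps, natural in the
nilpotent algebra $J$, with $p,r\ge1$. There is a unique linear map
\[
\phi^X:\Q[X(A,I)]_r\to HN(A,I)_p
\]
which restricts to $\tr\circ\,\phi_\cT$ on each $\Q[\rB(1+\cT)]_r$. It is
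natural in $(A,I)$.
\end{lem}

\begin{proof}
Since $p\ge1$, only the spaces $C_q(\cT^+)$ with $q\ge1$ occur. They are
spanned by tensors with $a^0\in\cT\cup\{1\}$ and $a^1,\dots,a^q\in\cT$. A term
of \eqref{eq:trace} with no factor in $I$ would have
$i_0\le_\sigma i_1<_\sigma\dots<_\sigma i_q<_\sigma i_0$, which is impossible.
Hence $\tr\circ\,\phi_\cT$ takes values in $HN(A,I)$. Also, every index in
\eqref{eq:trace} occurs in one of $a^1,\dots,a^q$, so the sum is unchanged when
$n$ is increased and the elements of $\cT$ are bordered with zeros.

Given a simplex $e=[g_1|\cdots|g_r]$ of $X(A,I)$, let $J\subset M_\infty(A)$ be
the non-unital subalgebra generated by the $g_i-1$. If $e$ lies in
$\rB(1+\cT)$ then $J\subset\cT$, so $\tr\phi_\cT(e)=\tr\phi_J(e)$ by
naturality. The right side is independent of $n$ and $\sigma$, so $\phi^X$ is
well defined. It is natural because $\cT_n^\sigma(A,I)$, $\phi$ and $\tr$ are.
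\end{proof}

We apply this lemma degreewise to graded maps $\phi$ which vanish in
degree~$0$, and take $\phi^X$ to be zero in degree~$0$.

\subsection{The relative Chern character}
By \cite[II.3.2]{goo} there is a chain map $c:\Q[\rB G]\to HN(\Q[G])$, natural
in the group $G$, such that
\[
\pi c[g_1|\cdots|g_p]=(g_1\cdots g_p)^{-1}\otimes g_1\otimes\dots\otimes g_p .
\]
Fix any such map; the one used in \cite{cw} is an example. The chain map
\[
ch^-:\Q[X(A,I)]\to HN(A,I)
\]
sends the base point to zero. In positive degrees it is the restriction of the
composites
\[
\Q[\rB\GL_n(A)]\xrightarrow{\ c\ }HN(\Q[\GL_n(A)])\longrightarrow
HN(M_n(A))\xrightarrow{\ \tr\ }HN(A).
\]

For a nilpotent algebra $J$, let $u_J$ be zero in degree $0$, and in positive
degrees let it be the composite
\[
\Q[\rB(1+J)]\xrightarrow{\ c\ }HN(\Q[1+J])\longrightarrow HN(J^+).
\]
Since $c$ is natural and $\Q[1+\cT]\to M_n(A)$ factors through $\cT^+$, we have
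\begin{equation}\label{eq:u}
ch^-=u^X,\qquad \pi u[g]=g^{-1}\otimes g .
\end{equation}

\subsection{The rational homotopy theory character}
Two maps enter into the definition of this character. For the first, let $\g$
be a nilpotent Lie algebra over $\Q$, with completed enveloping algebra
$\hat U\g$ and group $G=\exp\g\subset\hat U\g$. Its Chevalley--Eilenberg
complex $\wedge\g$ has the differential
\[
d(a_1\wedge\dots\wedge a_p)=\sum_{i<j}(-1)^{i+j}[a_i,a_j]\wedge
a_1\wedge\cdots\widehat{a_i}\cdots\widehat{a_j}\cdots\wedge a_p .
\]
Suslin and Wodzicki \cite[5.10]{sw} construct a chain map
$sw:\Q[\rB G]\to\wedge\g$, natural in $\g$. It is induced by a $G$-linear chain
map from the bar resolution of $G$ to the completed Chevalley--Eilenberg
resolution $\hat U\g\,\hat\otimes\wedge\g$, which in degree $0$ is the canonical
map $\Q[G]\to\hat U\g$. In degree $1$ we have
\begin{equation}\label{eq:sw}
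sw[g]=\log g .
\end{equation}
Indeed, by naturality it is enough to take $\g=\Q x$ and $g=e^x$. The generator
$[g]$ of the bar resolution has boundary $e^x-1$. The only element of
$\Q[[x]]\otimes\g$ with this boundary is $\frac{e^x-1}{x}\otimes x$, and its
image in $\wedge^1\g$ is $x$.

The second map is the Loday--Quillen map to Connes' complex
(\cite{lq}, \cite[11.3.12]{lod}). Regarding an algebra $J$ as a Lie algebra
under the commutator, it is
\begin{gather*}
\rho:\wedge^pJ\to C^\lambda_{p-1}(J),\\
\rho(a_1\wedge\dots\wedge a_p)=\sum_{\gamma\in\fS_p,\ \gamma(1)=1}
\sg(\gamma)\,a_1\otimes a_{\gamma(2)}\otimes\dots\otimes a_{\gamma(p)} .
\end{gather*}
Following it by Connes' operator gives a map $B\rho:\wedge J\to HN(J^+)$, zero
in degree $0$, whose only nonzero coordinate is
\begin{equation}\label{eq:Brho}
\pi B\rho(a_1\wedge\dots\wedge a_p)=\sum_{\gamma\in\fS_p}
\sg(\gamma)\,1\otimes a_{\gamma(1)}\otimes\dots\otimes a_{\gamma(p)} .
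\end{equation}
This is the classical antisymmetrization map, and it is a chain map. Indeed,
$B$ kills \eqref{eq:Brho}; when $b$ is applied, the first and last faces
cancel, and the inner faces pair off into the commutators which make up $d$.

If $J$ is nilpotent, the exponential series identifies the group $\exp J$
naturally with $1+J$. So we have a natural chain map
\[
v_J=B\rho\circ sw:\Q[\rB(1+J)]\to HN(J^+),
\]
which is zero in degree $0$. By definition,
$ch^-_\rht:\Q[X(A,I)]\to HN(A,I)$ is the chain map which restricts to
$\tr\circ\,v_\cT$ on each $\Q[\rB(1+\cT)]$. In view of \eqref{eq:sw} and
\eqref{eq:Brho}, we have
\begin{equation}\label{eq:v}
ch^-_\rht=v^X,\qquad \pi v[g]=1\otimes\log g .
\end{equation}

\subsection{Main theorem}
Let $K(A,I)$ be the homotopy fiber of the map of plus constructions
$\rB\GL(A)^+\to\rB\GL(A/I)^+$. By a theorem of Ogle and Weibel (see
\cite[p.~361]{lod}), the natural map $X(A,I)\to K(A,I)$ is a homology
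isomorphism. The maps $ch$ and $ch'$, which induce \eqref{intro:two} on
homotopy groups, are defined by the diagram
\begin{equation}\label{eq:zigzag}
K(A,I)\xrightarrow{\ h\ }\Q[K(A,I)]\xleftarrow{\ \sim\ }\Q[X(A,I)]
\longrightarrow HN(A,I).
\end{equation}
Here $h$ is the Hurewicz map, and the last arrow is $ch^-$ for $ch$ and
$ch^-_\rht$ for $ch'$. To regard that arrow as a simplicial map, one restricts
it to the normalized subcomplex, replaces its target by the good truncation
$\tau_{\ge0}HN(A,I)$, and applies the Dold--Kan correspondence.

\begin{thm}[Corti\~nas--Weibel]\label{thm:main}
For nilpotent ideals $I$ in unital $\Q$-algebras $A$, there is a chain homotopy
between $ch^-$ and $ch^-_\rht$ which is natural in $(A,I)$. Consequently $ch$
and $ch'$ are homotopic, and $ch_*=ch'_*$.
\end{thm}

\begin{proof}
By \eqref{eq:u} and \eqref{eq:v}, Proposition \ref{prop:unique} provides a
natural $s$ with $u-v=Ds+s\partial$. By Lemma \ref{lem:glue}, $s$ induces a map
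$s^X:\Q[X(A,I)]\to HN(A,I)$ of degree $1$, natural in $(A,I)$. The identity
\[
ch^--ch^-_\rht=Ds^X+s^X\partial
\]
holds on each subcomplex $\Q[\rB(1+\cT)]$, because $\tr$ is a chain map, and
these subcomplexes span $\Q[X(A,I)]$. This proves the first assertion. The
Dold--Kan correspondence carries chain homotopies naturally to simplicial
homotopies \cite[8.4]{wei}, so the second follows from \eqref{eq:zigzag}.
\end{proof}

\subsection{Naturality}
The backward arrow in \eqref{eq:zigzag} must be removed before one can speak of
a natural homotopy between $ch$ and $ch'$. In \cite[6.6]{cw} this is done with
a model structure on a category of functors. A path space also suffices. Take a
functorial model of $X(A,I)\to K(A,I)$, abbreviate it to $X\to K$, and put
\[
K'=K\times_{\Q[K]}\Q[K]^{\Delta^1}\times_{\Q[K]}\Q[X].
\]
Since $\Q[X]\to\Q[K]$ is a weak equivalence of Kan complexes, the projection
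$K'\to K$ is a trivial fibration. On $K'$, the characters $ch$ and $ch'$ are
represented by the projection $K'\to\Q[X]$ followed by $ch^-$ and $ch^-_\rht$,
respectively. These two maps, and the homotopy between them given by Theorem
\ref{thm:main}, are natural in $(A,I)$.

\end{document}
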